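# Curves of infinite genus and the general solution of the KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Its–Matveev formula produces solutions of the Korteweg–de Vries equation from compact hyperelliptic curves. Its known extensions to infinite genus cover periodic solutions and certain almost periodic ones.

We show that curves of infinite genus give all smooth solutions. Every $C^\infty$ solution on a convex open subset of the $(x,t)$-plane, with no condition on growth, periodicity or analyticity, equals $2\partial_x^2\log\theta+\mathrm{const}$. Here $\theta$ is the absolutely convergent Riemann theta series of a smooth hyperelliptic curve of infinite genus. The curve is glued from a plane with small round holes, and it is quasi-algebraic in the sense of Zakharevich.

This is a nonlinear analogue of the fundamental principle of Ehrenpreis. It implies that complex finite-gap solutions are dense among all smooth solutions.

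**Contents.** 0. Introduction. 1. Preliminaries. 2. Curves and their theta functions. 3. The Weyl function of a solution. 4. The representation theorem. 5. Geometry of the curves. 6. Appendix: interpolation on the nodes.

## 0. Introduction

### 0.1. Motivations

In [Z], Zakharevich builds curves of infinite genus by attaching infinitely many thin handles, and proves a Riemann–Roch theorem for them. The first motivation he gives comes from integrable systems. Compact curves account for special solutions only, and one would like an extension of algebraic geometry to account for the others.

We ask how many solutions can be reached in this way for the KdV equation

$$4u_t=u_{xxx}+6uu_x. \tag{0.1}$$

The usual source of a curve is the spectrum of $\partial_x^2+u$. This requires control of $u$ at spatial infinity, and it leads to tori of almost periodic solutions. But even bounded solutions with almost periodic data may lose almost periodicity [CKV], and a solution defined only on a small disk determines no spectrum. One might therefore expect theta functions to describe a small class of solutions. We prove that they describe every smooth solution.

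### 0.2. The linear case

Consider $4v_t=v_{xxx}$ on a convex domain. By the fundamental principle [E], each smooth solution is a superposition of the exponentials $e^{-2(\kappa x+\kappa^3t)}$, $\kappa\in\mathbb C$. It is enough to use a sufficiently dense discrete set of $\kappa$.

A thin handle joining $\kappa$ to $-\kappa$ contributes this exponential to the theta series. So we fix a lattice-like set of places for handles and treat their amplitudes as nonlinear Fourier coefficients.

The difficulty is that a solution on a large domain is not a small perturbation of zero. We get around it by encoding the solution in one function $m(k)$ of the spectral parameter, defined up to rapidly decreasing terms. After a rescaling, finding a curve with a given $m$ is a small perturbation of a linear $\bar\partial$-problem, however large the solution is.

### 0.3. The principal results

**Theorem 0.1.** *Let $\Omega\subset\mathbb R^2$ be convex and open, and let $u\in C^\infty(\Omega,\mathbb C)$ solve (0.1). Then there are a smooth hyperelliptic curve $\mathcal C$ of infinite genus and a sequence $D=(D_j)$ with the following properties.*

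1. *The curve $\mathcal C$ is obtained from the $k$-plane by removing a locally finite family of round holes and gluing them in pairs by Möbius maps.*

2. *Let $\tau$ be the period matrix of $\mathcal C$. Let $U,W$ be the period vectors of the normalized differentials with principal parts $dk$ and $d(k^3)$ at infinity (see Section 2.2). The series over finitely supported integer vectors*
$$\theta(x,t)=\sum_n\exp\bigl(\pi i\,n\cdot\tau n+n\cdot(Ux+Wt+D)\bigr)$$
*converges absolutely and locally uniformly on $\Omega$, together with all its derivatives.*

3. *The function $\theta$ has no zeros on $\Omega$, and $u=2\partial_x^2\log\theta+u_0$ with a constant $u_0$.*

*If $u$ is real, then $\mathcal C$ can be chosen invariant under $k\mapsto\bar k$, and $\theta$ positive.*

Conversely, every theta series of the class we use gives a solution wherever it does not vanish (Proposition 2.5). Thus the formula is the general smooth solution of (0.1). The curves satisfy the Riemann–Roch criterion of [Z], with a single ideal point (Proposition 5.1).

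Keeping only finitely many handles gives an approximation theorem.

**Corollary 0.2.** *Every smooth solution of (0.1) on a convex open set is a limit, in $C^\infty$ on compact subsets, of Its–Matveev solutions of smooth compact complex hyperelliptic curves.*

### 0.4. Uniqueness and other equations

The curve is not determined by the solution. For example, Theorem 0.1 attaches a curve of infinite genus to $u=0$. The branch points are in general complex and have no spectral meaning. Accordingly, the approximating solutions in Corollary 0.2 may have poles outside the given compact set.

Convexity is natural here, since an absolutely convergent series of exponentials also converges on the convex hull of its domain. We do not prove the corresponding statement for the KP equation. Section 3 relies on the Lax equations of KdV being a system of finite rank.

### 0.5. Historic remarks

The finite genus formula is due to Its and Matveev [IM]. We use Krichever's form of it [Kr], and its expression through Schottky groups, developed by Bobenko [BBEIM, Ch. 5]. See [IK] for recent work near the soliton limit.

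McKean and Trubowitz [MT] described smooth periodic solutions by curves of infinite genus. Wider classes of curves and convergent theta series appear in [MSS] and [FKT]. Reflectionless almost periodic solutions are treated in [BDGL] and [EVY]. These results either start from a curve and produce solutions, or represent solutions that satisfy a global periodicity or spectral hypothesis.

Without curves, large classes of solutions come from the Grassmannian of Segal and Wilson [SW] and from Kotani's tau functions built on Weyl functions [Ko]. Domrin [D] treats local holomorphic solutions. We know of no earlier representation that covers all smooth solutions.

Several ingredients are borrowed.

- Normalizing eigenfunctions at an extreme point of the domain is in the spirit of Fokas [F].
- Section 4.3 adapts Bennewitz's proof of the local Borg–Marchenko theorem [B].
- Bounding the period matrix from below by the lengths of the handles is the method of [FKT].
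- Replacing a Cauchy integral by a series of poles goes back to Wolff [W], and is the basis of the exponential expansions in [L] and [T].

## 1. Preliminaries

### 1.1. Notations

After a translation, assume $0\in\Omega$. Write

$$z=(x,t),\qquad \varphi(z,k)=kx+k^3t,\qquad \langle k\rangle=(1+|k|^2)^{1/2}.$$

The letter $K$ denotes a compact subset of $\Omega$ containing $0$, and

$$h_K(k)=\max_{z\in K}\bigl(-2\operatorname{Re}\varphi(z,k)\bigr)\ge0.$$

Note that $|\nabla h_K|\le C_K\langle k\rangle^2$.

**Definition 1.1.** A function on an unbounded subset of $\mathbb C$ is *negligible* if it is $O(|k|^{-N}e^{-h_K(k)})$ as $k\to\infty$, for every $K$ and $N$.

Constants in Sections 2 and 4.2 are absolute unless they involve a set $K$ or an order of differentiation. Elsewhere they may depend on $u$ and $K$.

### 1.2. The Lax pair

Equation (0.1) is the compatibility condition of

$$\psi_{xx}=(E-u)\psi,\qquad \psi_t=a\psi_x-\tfrac12a_x\psi,\qquad a=E+\tfrac12u. \tag{1.1}$$

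On an open set that is star-shaped with respect to $0$, there are solutions $Y_1(z,E)$ and $Y_2(z,E)$ with $(Y,Y_x)=(1,0)$ and $(0,1)$ at $z=0$. They are entire in $E$. The Wronskian of any two solutions is independent of $z$.

### 1.3. The nodes

Let $\kappa_j$, $j\ge1$, enumerate the complex numbers with

$$\kappa^5\in\tfrac14+\mathbb Z+\tfrac i2\mathbb Z.$$

Call $j$ *free* if $\kappa_j^5\in\frac14+\mathbb Z[i]$, and *spare* otherwise. The free nodes will carry the solution. The spare ones ensure that the genus is infinite.

Put $\langle j\rangle=\langle\kappa_j\rangle$. Then $|\kappa_j|>3/4$ and $\sum_j\langle j\rangle^{-11}<\infty$.

The points $\pm\kappa_j$ are distinct, and their fifth powers lie in $\frac14+\frac12\mathbb Z[i]$. So for a small absolute $r_0$ the disks

$$\Delta_j^\pm=\{|k\mp\kappa_j|<r_j\},\qquad r_j=r_0\langle j\rangle^{-4},$$

are disjoint and miss $\{|k|\le1/2\}$, even after their radii are doubled.

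Write $s\Delta$ for the disk concentric with $\Delta$ and $s$ times as large. Let $X$ be the complement of the union of all the disks $\Delta_j^\pm$. Let $X'\supset X$ be the complement of the union of the disks $\frac12\Delta_j^\pm$.

Let $\mathcal A$ be the space of bounded functions on $X'$ that have an expansion $f=\sum_{l=0}^5f_lk^{-l}+O(k^{-6})$ at infinity. Give it the norm

$$\|f\|=\sup|f|+\sum_l|f_l|+\sup\Bigl|k^6f-\sum_lf_lk^{6-l}\Bigr|.$$

It is complete, and $\|fg\|\le C\|f\|\|g\|$. Cauchy's estimates and the maximum principle give the following:

$$\text{if $f$ is holomorphic and $|f|\le S$ outside one disk $\tfrac12\Delta_j^\pm$, then }\|f\|\le CS\langle j\rangle^6. \tag{1.2}$$

## 2. Curves and their theta functions

### 2.1. Gluing data

Let $\Pi_\eta$ be the set of pairs of complex sequences $(b,c)$ with

$$|b_j|,\ |c_j|\le\rho_j=\eta\langle j\rangle^{-40}.$$

We give it the product topology. Throughout, $\eta$ is smaller than an absolute constant.

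Put $\mu_j=b_jc_j$ and define $\gamma_j$ by

$$\frac{\gamma_jk-\kappa_j}{\gamma_jk+\kappa_j}=\mu_j\frac{k-\kappa_j}{k+\kappa_j}.$$

Then $\gamma_j^{-1}k=-\gamma_j(-k)$. When $\mu_j=0$, these formulas define $\gamma_j^{\pm1}$ as constant maps.

**Definition 2.1.** The data $(b,c)$ are

- *smooth* if, for each $j$, either both or neither of $b_j,c_j$ vanish;
- *finite* if only finitely many entries are nonzero;
- *admissible* if $\kappa_j\mapsto c_j$ and $-\kappa_j\mapsto b_j$ are negligible.

Given smooth data, for each $j$ with $\mu_j\ne0$ remove from $\mathbb C$ the two round holes

$$\left|\frac{k\mp\kappa_j}{k\pm\kappa_j}\right|<|\mu_j|^{1/2},$$

and glue their boundaries by $\gamma_j$. Call the resulting Riemann surface $\mathcal C$. The glued circles are its $A$-cycles. For finite data, adding $\infty$ gives a compact curve.

### 2.2. Poincaré series

Let $\gamma$ run over reduced words in the letters $\gamma_j^{\pm1}$. Let $\Gamma_j$ consist of the words not ending in $\gamma_j^{\pm1}$. Let $\Gamma_{ij}\subset\Gamma_j$ consist of those not beginning with $\gamma_i^{\pm1}$. Define

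$$P_l(k)=k^l+\sum_{\gamma\ne1}\bigl((\gamma k)^l-(\gamma\infty)^l\bigr)\quad(l=1,2,3),\qquad e_j(k)=\prod_{\gamma\in\Gamma_j}\frac{k-\gamma(-\kappa_j)}{k-\gamma(\kappa_j)},$$

$$U_j=\sum_{\gamma\in\Gamma_j}\bigl(\gamma(-\kappa_j)-\gamma(\kappa_j)\bigr),\qquad W_j=\sum_{\gamma\in\Gamma_j}\bigl(\gamma(-\kappa_j)^3-\gamma(\kappa_j)^3\bigr),$$

$$q_{ij}=\prod_{\gamma\in\Gamma_{ij}}\frac{(\kappa_i-\gamma(\kappa_j))(\kappa_i+\gamma(-\kappa_j))}{(\kappa_i-\gamma(-\kappa_j))(\kappa_i+\gamma(\kappa_j))}.$$

In $q_{jj}$, the factor with $\gamma=1$ is replaced by $\mu_j$.

**Lemma 2.2.** *These expressions converge for $k\in X'$. They are continuous on $\Pi_\eta$ and holomorphic in each $\mu_j$. Moreover:*

1. *$P_l-k^l$ has norm $O(\eta^2)$ in $\mathcal A$ and vanishes at $\infty$. Also $P_l(-k)=(-1)^lP_l(k)$.*

2. *$e_j=\frac{k+\kappa_j}{k-\kappa_j}\exp f_j$ with $\|f_j\|=O(\eta^2)$. Hence $\|e_j^{\pm1}\|\le C\langle j\rangle^{11}$. At infinity,*
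$$\log e_j=-U_j/k-W_j/(3k^3)+O(k^{-5}).$$

3. *$U_j=-2\kappa_j+O(\eta^2)$ and $W_j=-2\kappa_j^3+O(\eta^2)$. Also $q_{jj}=\mu_je^{O(\eta^2)}$, and for $i\ne j$,*
$$q_{ij}=\Bigl(\frac{\kappa_i-\kappa_j}{\kappa_i+\kappa_j}\Bigr)^2e^{O(\eta^2)}.$$
*In particular $|q_{ij}|^{\pm1}\le C\langle i\rangle^{10}$ for all $j\neq i$.*

*Proof.* Outside $\frac12\Delta_j^-$ we have

$$\Bigl|\frac{k-\kappa_j}{k+\kappa_j}\Bigr|\le C\langle j\rangle^5,\qquad \gamma_j'(k)=\mu_j\frac{(\gamma_jk+\kappa_j)^2}{(k+\kappa_j)^2}.$$

Put $s_j=C|\mu_j|\langle j\rangle^{10}=O(\eta^2\langle j\rangle^{-70})$, with $C$ large. Then $\gamma_j$ maps the exterior of $\frac12\Delta_j^-$ to a set of diameter at most $s_j$ inside $\frac14\Delta_j^+$. It also multiplies distances there by at most $s_j$, because a Möbius map satisfies $|\gamma p-\gamma q|^2=|\gamma'(p)\gamma'(q)||p-q|^2$. The same holds for $\gamma_j^{-1}$, with the two disks interchanged.

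Consider a word $\gamma\ne1$ whose first and last letters have indices $i$ and $i'$. Let $s(\gamma)$ be the product of the $s_j$ over its letters. The word maps the exterior of the half-disk at the repelling point of its last letter to a set of diameter at most $s(\gamma)$. This set lies in the quarter-disk at the attracting point of its first letter.

Therefore the term of $\gamma$ in each sum, or the logarithm of its factor in each product, is $O(s(\gamma)\langle i\rangle^4)$. If this term depends on $k$, it vanishes at $\infty$ and is holomorphic outside a single half-disk with index $i$ or $i'$. By (1.2), its norm is $O(s(\gamma)\langle i\rangle^{10}\langle i'\rangle^6)$.

These bounds have sum $O(\eta^2)$, with a majorant that is uniform on $\Pi_\eta$. This gives the estimates, the continuity and the holomorphy.

Conjugation by $k\mapsto-k$ permutes the words. This gives the parity of $P_l$ and of $\log e_j$. The expansion of $\log e_j$ follows term by term. Finally,

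$$\left|\frac{\kappa_i\mp\kappa_j}{\kappa_i\pm\kappa_j}\right|\le1+\frac{2|\kappa_i|}{r_i}\le C\langle i\rangle^5. \qquad\square$$

For smooth finite data, these are the classical series of Schottky uniformization [BBEIM, Ch. 5]. The forms $\omega_j=\frac1{2\pi i}d\log e_j$ are the normalized holomorphic differentials, and $q_{ij}=e^{2\pi i\tau_{ij}}$, where $\tau$ is their period matrix. The forms $dP_l$ are the normalized differentials of the second kind. The transformation laws are

$$e_i(\gamma_j^{-1}k)=q_{ij}e_i(k),\qquad P_1(\gamma_j^{-1}k)=P_1(k)+U_j,\qquad P_3(\gamma_j^{-1}k)=P_3(k)+W_j. \tag{2.1}$$

The corresponding periods of $P_2$ vanish by symmetry. So $P_2$ is a function on the curve, with one double pole.

### 2.3. Convergence of the theta series

For a finitely supported integer vector $n$, put

$$\Theta_n=\prod_jc_j^{\,n_j(n_j+1)/2}\Bigl(b_j\frac{q_{jj}}{\mu_j}\Bigr)^{n_j(n_j-1)/2}\prod_{i<j}q_{ij}^{\,n_in_j}.$$

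By Lemma 2.2, this makes sense on all of $\Pi_\eta$.

For smooth data, $\Theta_n=0$ unless $n$ is supported on the indices with $\mu_j\ne0$. For such $n$,

$$\Theta_n=\exp(\pi i\,n\cdot\tau n+n\cdot D),\qquad e^{D_j}=c_je^{-\pi i\tau_{jj}}.$$

Define

$$\theta(z,k)=\sum_n\Theta_n\prod_j\bigl(e^{U_jx+W_jt}e_j(k)\bigr)^{n_j},\qquad\theta(z)=\theta(z,\infty).$$

**Lemma 2.3.** *Let $y_j^\pm\ge0$, and suppose that*

$$\Sigma=\sum_j\langle j\rangle^5\bigl(|c_j|y_j^++|b_j|y_j^-\bigr)<\infty.$$

*Then*

$$\sum_{n\ne0}|\Theta_n|\prod_{n_j>0}(y_j^+)^{n_j}\prod_{n_j<0}(y_j^-)^{-n_j}$$

*is finite. It is $O(\Sigma)$ if $\Sigma\le1$.*

*Proof.* First take smooth finite data with $\mu_j\neq0$ on the support of $n$. Write $\sum n_j\omega_j=f\,dk$. Riemann's bilinear relations give $\int|f|^2=n\cdot\operatorname{Im}\tau\,n$, where the integral is with respect to area over the complement of the holes.

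The annuli

$$|\mu_j|^{1/2}<\left|\frac{k\mp\kappa_j}{k\pm\kappa_j}\right|<\frac{r_j}{4|\kappa_j|}$$

lie in $\Delta_j^\pm$, so they are disjoint. A holomorphic form with period $\pm n_j$ on an annulus with ratio of radii $L$ contributes at least $n_j^2\log L/2\pi$ to the integral. Hence

$$2\pi\,n\cdot\operatorname{Im}\tau\,n\ge\sum_jn_j^2\Bigl(\log\frac1{|\mu_j|}-2\log\frac{4|\kappa_j|}{r_j}\Bigr).$$

Since $|q_{jj}|$ is comparable to $|\mu_j|$, this gives

$$\prod_{i<j}|q_{ij}|^{n_in_j}\le\prod_j\bigl(C\langle j\rangle^5\bigr)^{n_j^2}.$$

By continuity, the last inequality holds on all of $\Pi_\eta$.

Put $\hat c_j=C\langle j\rangle^5|c_j|$ and $\hat b_j=C\langle j\rangle^5|b_j|$, with a larger $C$. For small $\eta$ both are at most $1/2$, and

$$|\Theta_n|\le\prod_j\hat c_j^{\,n_j(n_j+1)/2}\,\hat b_j^{\,n_j(n_j-1)/2}. \tag{2.2}$$

The sum in the lemma, with the term $n=0$ included, is therefore at most

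$$\prod_j\Bigl(1+\sum_{l\ge1}2^{-l(l-1)}\bigl((\hat c_jy_j^+)^l+(\hat b_jy_j^-)^l\bigr)\Bigr).$$

Both claims follow. $\square$

**Corollary 2.4.**

1. *On $\Pi_\eta$, the functions $\theta(0,\cdot)-1$ and $\theta_x(0,\cdot)$ have norm $O(\eta)$ in $\mathcal A$, and they depend continuously on the data.*

2. *For admissible data, the series $\theta(z,\cdot)$ and all its $z$-derivatives converge absolutely in $\mathcal A$, locally uniformly on $\Omega$. At infinity,*
$$\theta(z,k)=\theta-\frac{\theta_x}k+\frac{\theta_{xx}}{2k^2}-\frac{\theta_{xxx}+2\theta_t}{6k^3}+O(k^{-4}). \tag{2.3}$$
*The series for the truncated data, obtained by setting $b_j=c_j=0$ for $j>g$, converge to $\theta(z,k)$ in $C^\infty(\Omega)$ as $g\to\infty$.*

*Proof.* Differentiation introduces the factors $n\cdot U$ and $n\cdot W$. They are bounded by $\prod(C\langle j\rangle)^{|n_j|}$ and $\prod(C\langle j\rangle^3)^{|n_j|}$ respectively.

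For (1), apply Lemma 2.3 with $y_j^\pm=C\langle j\rangle^{12}$.

For (2), note that $|e^{\pm(U_jx+W_jt)}|\le C_Ke^{h_K(\pm\kappa_j)}$ on $K$. Take $y_j^\pm=C\langle j\rangle^Ne^{h_K(\pm\kappa_j)}$, with $N$ depending on the order of the derivative. Formula (2.3) holds term by term by Lemma 2.2(2).

The assertions about limits follow from (2.2) by dominated convergence. $\square$

### 2.4. The Baker–Akhiezer function

For smooth admissible data and $\theta(z)\ne0$, put

$$\psi(z,k)=e^{xP_1(k)+tP_3(k)}\frac{\theta(z,k)\,\theta(0)}{\theta(z)\,\theta(0,k)},\qquad u_\theta=2\partial_x^2\log\theta+u_0,$$

where $u_0=-2\lim_{k\to\infty}k(P_1(k)-k)$.

**Proposition 2.5.** *Where $\theta\ne0$, the function $u_\theta$ solves (0.1). For $k\in X'$, the function $\psi$ solves (1.1) with $u=u_\theta$ and $E=P_2(k)$.*

*Proof.* For finite data this is the Its–Matveev theorem [IM], [Kr]. We recall the argument to check the normalizations.

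We have $\Theta_{n+\mathbf 1_j}=\Theta_nc_j\prod_iq_{ij}^{n_i}$, where $\mathbf 1_j$ is the $j$-th unit vector. Together with (2.1), this shows that $\psi$ is single-valued on the curve. Its poles lie at the zeros of $\theta(0,\cdot)$.

At infinity, $\psi=e^\varphi(1+\xi/k+\cdots)$ with $-2\xi_x=u_\theta$, and $P_2=k^2+O(k^{-2})$. The defect of $\psi$ in each equation of (1.1) thus has the same poles and is $e^\varphi O(1/k)$.

The quotient of such a defect by $\psi$ vanishes at $\infty$ and has poles only at the zeros of $\theta(z,\cdot)$. These zeros form a nonspecial divisor by Riemann's theorem. So both defects vanish, and (0.1) follows.

For general data, truncate and use Corollary 2.4(2). $\square$

### 2.5. The Weyl function of a curve

We have $\psi(0,k)=1$ and $\psi_x(0,k)=M(k)$, where

$$M(k)=P_1(k)+\frac{\theta_x(0,k)}{\theta(0,k)}-\frac{\theta_x(0)}{\theta(0)}.$$

This formula defines $M$ for all data in $\Pi_\eta$. The difference $M-k$ has norm $O(\eta)$ in $\mathcal A$ and vanishes at $\infty$.

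For $k\in X'$ with $|k|\ge1/4$, let $\tilde k$ be the square root of $P_2(k)$ close to $k$. It is odd in $k$, and

$$\tilde k-k=O(\eta^2|k|^{-3}). \tag{2.4}$$

For $f$ holomorphic on an annulus $\Delta\setminus\frac12\Delta$, let $f^\Delta$ be the principal part of its Laurent series. Outside $\frac23\Delta$ we have $|f^\Delta|\le C\sup|f|$.

The next lemma says that, up to small errors, the $j$-th handle gives $M$ one simple pole with a residue that we control.

**Lemma 2.6.** *There are continuous functions $\beta_j$ on $\Pi_\eta$, with $|\beta_j-1|\le\frac12$, such that outside $\frac23\Delta$:*

$$M^\Delta=-\frac{4\kappa_j^2\beta_jc_j}{k-\kappa_j}+O\Bigl(\frac{|b_j|}{\rho_j}+\frac{|c_j|^2}{\rho_j^2}\Bigr)\qquad\text{if }\Delta=\Delta_j^+,$$

$$M^\Delta=O(|b_j|/\rho_j)\quad\text{if }\Delta=\Delta_j^-,\qquad\qquad\tilde k^\Delta=O(|b_j|/\rho_j)\quad\text{if }\Delta=\Delta_j^\pm.$$

*Proof.* On both annuli, $M-k$ and $\tilde k-k$ are bounded by $1$ and are holomorphic in $b_j$ and $c_j$. By Schwarz's lemma, replacing $b_j$ by $0$ changes them by $O(|b_j|/\rho_j)$. So assume $b_j=0$.

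Then $\mu_j=0$, and every word containing $\gamma_j^{\pm1}$ drops out of the series. The functions $P_l$, $f_j$, and $e_i^{\pm1}$ for $i\ne j$ are holomorphic in both disks $\Delta_j^\pm$. They obey the same bounds there as on $X'$, by the maximum principle. In particular $\tilde k^\Delta=0$.

Also $\Theta_n=0$ unless $n_j\in\{0,1\}$. Therefore

$$\theta(z,k)=\theta_0(z,k)+c_je^{U_jx+W_jt}e_j(k)\,\theta_1(z,k).$$

Here $\theta_0$ is the sum over $n_j=0$, and $\theta_1$ is the same sum with its terms multiplied by $\prod_iq_{ij}^{n_i}$. Neither depends on $c_j$. We use them and their $x$-derivatives only at $z=0$, where they are holomorphic in $\Delta_j^\pm$.

Apply Lemma 2.3 with $y_i^\pm=C\langle i\rangle^{22}$. It shows that $\theta_0,\theta_1=1+O(\eta)$ and that their $x$-derivatives are $O(\eta)$, uniformly in $j$.

In $\Delta_j^-$ the function $e_j$ is holomorphic. So $\theta(0,k)=1+O(\eta)$ throughout this disk, and $M$ is holomorphic there.

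On the annulus around $\kappa_j$, Taylor's formula in $c_j$ gives

$$M=M_0+c_jM_1+O(|c_j|^2/\rho_j^2).$$

Here $M_0$ is holomorphic in $\Delta_j^+$, and

$$M_1=e_j\cdot\bigl(U_j\,\theta_1/\theta_0+(\theta_1/\theta_0)_x\bigr)\big|_{z=0}+\mathrm{const}.$$

This function has one simple pole, at $\kappa_j$, with residue $2\kappa_j(1+O(\eta))(-2\kappa_j+O(\eta))$. Write this residue as $-4\kappa_j^2\beta_j$. $\square$

From now on $\eta$ is a fixed absolute constant.

## 3. The Weyl function of a solution

### 3.1. Dominant solutions

Let $u$ be a smooth solution on $\Omega$. In the periodic theory one selects a Floquet solution of (1.1). Here we select a solution that behaves like $e^\varphi$ on compact sets. It is defined only up to a negligible error, so its slope at the origin is only approximately holomorphic in $k$.

**Proposition 3.1.** *There are a smooth function $m(k)$, defined for large $|k|$, and $\xi_1,\xi_2,\xi_3\in C^\infty(\Omega)$ with the following properties.*

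1. *$m=k+O(1/k)$, $\partial m=1+o(1)$, and $\bar\partial m$ is negligible.*

2. *If $m'=m(k)+O(|k|^{-4}e^{-h_K(k)})$, then $\chi=Y_1(z,k^2)+m'Y_2(z,k^2)$ satisfies, uniformly on $K$,*
$$e^{-\varphi}\chi=1+\frac{\xi_1}k+\frac{\xi_2}{k^2}+\frac{\xi_3}{k^3}+O(k^{-4}),\qquad e^{-\varphi}\chi_x=k+O(1). \tag{3.1}$$

3. *If $u$ is real, then $m(\bar k)=\overline{m(k)}$.*

*Proof.* Put $E=k^2$. For a solution $\chi$ of (1.1) without zeros, $r=\chi_x/\chi$ satisfies

$$r_x=E-u-r^2,\qquad r_t=a_xr+a(E-u-r^2)-\tfrac12a_{xx}, \tag{3.2}$$

and

$$d\log\chi=r\,dx+(ar-\tfrac12a_x)\,dt.$$

The first equation in (3.2) has a unique formal solution

$$p=k-\frac u{2k}+\frac{u_x}{4k^2}+\cdots,$$

whose coefficients are differential polynomials in $u$. By (0.1), the formal series $e=p_t-(ap-\frac12a_x)_x$ satisfies $e_x+2pe=0$. Looking at its leading term shows that $e=0$. So $p$ solves the second equation too. Moreover,

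$$p\,dx+(ap-\tfrac12a_x)\,dt=d\varphi+\alpha_1/k+\alpha_2/k^2+\cdots,$$

where the $\alpha_l$ are smooth closed $1$-forms on $\Omega$.

Exhaust $\Omega$ by convex compact sets $0\in K_6\subset K_7\subset\cdots$ whose interiors cover $\Omega$. Let $p^{(n)}$ be $p$ truncated after the term $k^{-n-3}$.

Call a solution $\chi$ *$n$-dominant at $k$* if $\chi(0)=1$, it has no zeros on $K_n$, and

$$|\chi_x/\chi-p^{(n)}|\le|k|^{-n}\quad\text{on }K_n.$$

Call $\chi_x(0)$ its *slope*. For suitable radii $R_n\uparrow\infty$, the following four statements hold. Their constants may depend on $n$.

**(a)** *An $n$-dominant solution satisfies (3.1) on $K_n$.*

Since $n\ge6$, we have $d\log\chi=d\varphi+\sum_{l\le3}\alpha_lk^{-l}+O(k^{-4})$. Integrate from $0$. The resulting $\xi_l$ do not depend on $n$.

**(b)** *The slopes of two $n$-dominant solutions differ by $O(|k|^{-n}e^{-h_{K_n}(k)})$.*

The difference of the slopes is the Wronskian. Evaluate it at a point of $K_n$ where $\operatorname{Re}\varphi$ is minimal, and use (a).

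**(c)** *For $|k|\ge R_n$, every $(n+1)$-dominant solution is $n$-dominant.*

This holds because $p^{(n+1)}-p^{(n)}=O(k^{-n-4})$.

**(d)** *For $|k_0|\ge R_n$, there is a holomorphic family of $n$-dominant solutions on the disk $|k-k_0|<2|k_0|^{-3}$.*

Let $z_0\in K_n$ minimize $\operatorname{Re}\varphi(\cdot,k_0)$. Take the solution with $\chi(z_0)=1$ and $\chi_x(z_0)=p^{(n)}(z_0,k)$. By (3.2), the difference $\delta=\chi_x/\chi-p^{(n)}$ satisfies

$$d\delta=-2\delta\,\bigl(d\varphi+O(k^{-1})\bigr)+O(k^2)\,\delta^2+O(k^{-n-1}).$$

Along a segment in $K_n$ that starts at $z_0$, the function $\operatorname{Re}\varphi(\cdot,k_0)$ is nondecreasing. Also $d\varphi(\cdot,k)-d\varphi(\cdot,k_0)=O(1/k)$. As long as $|\delta|\le|k|^{-n}$, Gronwall's inequality therefore gives $|\delta|\le C_n|k|^{-n-1}$. For large $R_n$ this bound persists along the whole segment, so $\chi$ has no zeros on $K_n$. Dividing by $\chi(0)$ proves (d).

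Now cover a neighborhood of infinity by disks $|k-k_\nu|<|k_\nu|^{-3}$ with bounded overlap. Take a subordinate partition of unity $\zeta_\nu$ with $|\nabla\zeta_\nu|=O(|k|^3)$. If $R_n+1\le|k_\nu|<R_{n+1}+1$, let $m_\nu$ be the slope of the family given by (d) at level $n$. Put

$$m=\sum_\nu\zeta_\nu m_\nu.$$

By (c), for each $n$ and all sufficiently large $|k|$, every $m_\nu(k)$ occurring in this sum is an $n$-dominant slope. Fixing one such index $\nu_0$, we have

$$\bar\partial m=\sum_\nu(m_\nu-m_{\nu_0})\,\bar\partial\zeta_\nu.$$

This is negligible by (b). On the doubled disks, $m_\nu=p^{(6)}(0,k)+O(k^{-6})$. With Cauchy's estimate and (b), this gives the other claims in (1).

For (2), choose $n$ with $K\subset K_n$. Take $n$-dominant solutions $\chi_\pm$ at $\pm k$, with slopes $m_\pm$. Then $Y_2=(\chi_+-\chi_-)/(m_+-m_-)$. So $e^{-\varphi}Y_2$ and $e^{-\varphi}\partial_xY_2$ are $O(e^{h_K(k)})$ on $K$. By (b), $m'-m_+=O(|k|^{-4}e^{-h_K(k)})$. Hence (3.1) for $\chi$ follows from (3.1) for $\chi_+$.

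If $u$ is real, complex conjugation preserves dominance. Replacing $m(k)$ by $\frac12\bigl(m(k)+\overline{m(\bar k)}\bigr)$ gives (3). $\square$

### 3.2. Rescaling

For $\lambda>0$, the function $\lambda^2u(\lambda x,\lambda^3t)$ solves (0.1) on a rescaled convex set. The function $\lambda m(k/\lambda)$ satisfies Proposition 3.1 for it. Theorem 0.1 is invariant under this change, which rescales the coordinate $k$ on the curve.

**Lemma 3.2.** *Let $\varepsilon>0$. After such a rescaling, one can take $m=k+g$, where $g\in C^\infty(\mathbb C)$ tends to $0$ at infinity and*

$$|\partial g|\le1,\qquad|\bar\partial g|\le\varepsilon^2\langle k\rangle^{-200}e^{-w}.$$

*Here $w\ge0$ is locally Lipschitz, $w(0)=0$, $|\nabla w|\le\langle k\rangle^3$, and $e^{-w}$ is negligible.*

*Proof.* Multiply $\lambda m(k/\lambda)-k$ by a fixed smooth radial function that vanishes for $|k|\le1$ and equals $1$ for $|k|\ge2$. Call the product $g$. By Proposition 3.1(1), for small $\lambda$ we have $|\partial g|\le1$ and $|\bar\partial g|\le\varepsilon^2\langle k\rangle^{-200}$. Fix such a $\lambda$. Then $\bar\partial g$ is negligible for the rescaled domain.

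For an exhaustion $K_n$ of that domain, put

$$w_n=h_{K_n}+n\log\langle k\rangle-C_n.$$

Choose $C_n$ so large that $|\bar\partial g|\le\varepsilon^2\langle k\rangle^{-200}e^{-w_n}$ everywhere. Enlarge it so that $|k|>n$ and $|\nabla w_n|\le\langle k\rangle^3$ on the set $\{w_n>0\}$. Then $w=\max(0,\sup_nw_n)$ is locally a finite maximum, and it has the required properties. $\square$

Note that $w(\bar k)=w(k)$.

## 4. The representation theorem

### 4.1. The plan

We first choose the handles so that the Weyl function $M$ of the curve agrees with $m$ up to a negligible error. Liouville's theorem then gives $u_\theta=u$ as long as $\theta$ does not vanish. Finally we show that $\theta$ cannot vanish.

We use the following fact, proved in the Appendix as Lemma 6.1. A rapidly decreasing function can be written as $\bar\partial V$ with $V$ rapidly decreasing, provided $V$ is allowed simple poles at the free nodes.

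### 4.2. Choice of the handles

Let $\varepsilon\le\eta$ be a small absolute constant, chosen below. Let $g$ and $w$ be as in Lemma 3.2. Let $\mathcal K$ be the set of sequences $c$ with

$$|c_j|\le\varepsilon\langle j\rangle^{-100}e^{-w(\kappa_j)}\quad(j\text{ free}),\qquad c_j=\varepsilon^2\langle j\rangle^{-200}e^{-w(\kappa_j)}\quad(j\text{ spare}).$$

This set is convex and compact in the product topology. For $c\in\mathcal K$, put

$$b_j=c_j^2\,e^{-w(-\kappa_j)}.$$

The data $(b,c)$ lie in $\Pi_\varepsilon$. They are smooth and admissible, and the curve has infinite genus.

**Proposition 4.1.** *There is $c\in\mathcal K$ such that*

$$M(k)=m(\tilde k)+O(e^{-w(k)})\qquad\text{as }k\to\infty\text{ in }X.$$

*Proof.* We extend $M$ and $\tilde k$ into the disks. For each $\Delta=\Delta_j^\pm$, fix a smooth radial cutoff $\zeta_\Delta$ that equals $1$ on $\frac23\Delta$, is supported in $\Delta$, and has gradient $O(\langle j\rangle^4)$. Put

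$$M^\sharp=M-\sum_\Delta\zeta_\Delta M^\Delta-\sum_{j\text{ free}}\zeta_{\Delta_j^+}\frac{4\kappa_j^2\beta_jc_j}{k-\kappa_j},\qquad k^\sharp=\tilde k-\sum_\Delta\zeta_\Delta\tilde k^\Delta.$$

Once its principal part is removed, each function continues holomorphically into $\frac12\Delta$. On $\frac14\le|k|\le\frac12$, use a fixed radial cutoff to pass from $\tilde k$ to $k$, and put $k^\sharp=k$ for $|k|\le\frac14$.

Thus $k^\sharp$ is smooth on $\mathbb C$. The function $M^\sharp$ is smooth except for simple poles at the free nodes, with residues $-4\kappa_j^2\beta_jc_j$. By (2.4) and Cauchy's estimates,

$$|k^\sharp-k|\le C\langle k\rangle^{-3},\qquad|\partial k^\sharp|\le C\langle k\rangle.$$

In particular $w(k^\sharp)=w(k)+O(1)$.

We claim that, away from the poles,

$$|\bar\partial M^\sharp|+|\bar\partial k^\sharp|\le C\varepsilon^2\langle k\rangle^{-108}e^{-w(k)}. \tag{4.1}$$

On $\Delta_j^\pm$ we have $w=w(\pm\kappa_j)+O(1)$. The errors in Lemma 2.6 satisfy

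$$\frac{|b_j|}{\rho_j}\le C\varepsilon^2\langle j\rangle^{-160}e^{-w(\kappa_j)-w(-\kappa_j)},\qquad\frac{|c_j|^2}{\rho_j^2}\le C\varepsilon^2\langle j\rangle^{-120}e^{-w(\kappa_j)}.$$

At a spare node, the pole term is $O(\varepsilon^2\langle j\rangle^{-194}e^{-w(\kappa_j)})$ outside $\frac23\Delta_j^+$. Multiplying by the gradient of the cutoff gives (4.1) in the disks. Near the origin, (4.1) follows from (2.4) applied to $\Pi_\varepsilon$. Elsewhere its left side vanishes.

Now put

$$H=M^\sharp-k^\sharp-g(k^\sharp),$$

and let $f_c=\bar\partial H$ away from the poles. Then

$$f_c=\bar\partial M^\sharp-\bigl(1+(\partial g)(k^\sharp)\bigr)\bar\partial k^\sharp-(\bar\partial g)(k^\sharp)\,\overline{\partial k^\sharp}.$$

By (4.1) and Lemma 3.2, $|f_c|\le C\varepsilon^2\langle k\rangle^{-108}e^{-w}$. At each point $k$, the value $f_c(k)$ depends continuously on $c$.

Apply Lemma 6.1 with the weight $w+108\log\langle k\rangle$. We obtain $V$ with $\bar\partial V=f_c$ away from the free nodes, and with residues $T_j(c)$ at these nodes. The residues are continuous in $c$, and

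$$|T_j(c)|\le C\varepsilon^2\langle j\rangle^{-100}e^{-w(\kappa_j)},\qquad|V|\le C\varepsilon^2\langle k\rangle^{-100}e^{-w}\ \text{ on }X.$$

Define a map on $\mathcal K$ that keeps the spare coordinates and replaces each free coordinate $c_j$ by

$$-\frac{T_j(c)}{4\kappa_j^2\beta_j}.$$

All the constants above are absolute. So for a small absolute $\varepsilon$, this is a continuous map of $\mathcal K$ into itself. By the Schauder–Tychonoff theorem it has a fixed point.

At the fixed point, the residues of $H$ and $V$ agree. Hence $H-V$ is entire. It tends to $0$ as $k\to\infty$ in $X$, and therefore also in the disks, by the maximum principle. So $H=V$. On $X$, for large $|k|$, this reads $M(k)-m(\tilde k)=V(k)$. $\square$

### 4.3. Identification of the solutions

Fix $c$ as in Proposition 4.1. For $k\in X$ and $z\in\Omega$, put

$$\chi(z,k)=Y_1(z,P_2(k))+M(k)\,Y_2(z,P_2(k)),$$

where $Y_1,Y_2$ belong to the given solution $u$.

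By (2.4), $h_K(\tilde k)=h_K(k)+O(1)$. So Proposition 3.1(2) applies, and $\chi$ satisfies (3.1) with $\tilde k$ in place of $k$. Since $\varphi(z,\tilde k)-\varphi(z,k)=O(1/k)$, we get

$$e^{-\varphi(z,k)}\chi\to1,\qquad k^{-1}e^{-\varphi(z,k)}\chi_x\to1\qquad(k\to\infty\text{ in }X). \tag{4.2}$$

Let $O$ be the set of $z\in\Omega$ such that $\theta$ has no zeros on the segment $[0,z]$. It is open and star-shaped, and it contains $0$.

**Lemma 4.2.** *On $O$ we have $u_\theta=u$, and $\psi=\chi$ for $k\in X$.*

*Proof.* Fix $z\in O$. Let $\mathbf Y$ be the matrix with rows $(Y_1,Y_2)$ and $(\partial_xY_1,\partial_xY_2)$. Let $\mathbf Y_\theta$ be the corresponding matrix for $u_\theta$. Both have determinant $1$, so

$$G(E)=\mathbf Y_\theta(z,E)\,\mathbf Y(z,E)^{-1}$$

is entire in $E$.

Write $\psi_\pm=\psi(z,\pm k)$ and $\chi_\pm=\chi(z,\pm k)$. The solutions $\psi_\pm$ and $\chi_\pm$ have the same initial values $(1,M(\pm k))$ at the origin. So at $E=P_2(k)$, for large $k\in X$,

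$$G_{11}=\frac{\psi_+\partial_x\chi_--\psi_-\partial_x\chi_+}{M(-k)-M(k)},\qquad G_{12}=\frac{\psi_-\chi_+-\psi_+\chi_-}{M(-k)-M(k)}.$$

We have $e^{-\varphi}\psi\to1$ by (2.3), and $M(-k)-M(k)=-2k+o(1)$. Together with (4.2), this gives $G_{11}\to1$ and $G_{12}\to0$ as $k\to\infty$ in $X$.

Take the circle $|k|=R$ and replace its arcs inside the disks by arcs of their boundaries. This gives a closed contour in $X$. For large $R$, its image under $P_2$ winds twice around any fixed $E$. The maximum principle now gives $G_{11}\equiv1$ and $G_{12}\equiv0$.

So the first rows of $\mathbf Y_\theta$ and $\mathbf Y$ coincide on $O$. This proves $\psi=\chi$. Since $Y_1$ and $Y_2$ have no common zero, the first equation in (1.1) gives $u_\theta=u$. $\square$

### 4.4. Absence of zeros

**Lemma 4.3.** $O=\Omega$.

*Proof.* By Lemma 4.2, for $z\in O$ and $k\in X$ we have $\theta(z,k)=\theta(z)N(z,k)$, where

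$$N(z,k)=\chi(z,k)\,e^{-xP_1(k)-tP_3(k)}\,\frac{\theta(0,k)}{\theta(0)}.$$

The function $N$ is defined for all $z\in\Omega$. Use (3.1) at $\tilde k$ and the expansions of $P_l-k^l$ and $\theta(0,k)$ in $\mathcal A$. They give

$$N=1+N_1/k+N_2/k^2+N_3/k^3+O(k^{-4}),\qquad N_l\in C^\infty(\Omega).$$

Comparing with (2.3), we find that on $O$

$$\theta_x=-N_1\theta,\qquad\theta_{xxx}+2\theta_t=-6N_3\theta.$$

Differentiate the first identity twice and substitute it into the second. This gives $d\theta=\theta\,\alpha$ on $O$, where $\alpha$ is a $1$-form that is smooth on all of $\Omega$.

Along a segment from $0$, the function $\theta$ therefore solves a linear differential equation with bounded coefficient, up to its first zero. Since $\theta(0)\ne0$, there is no first zero. $\square$

### 4.5. End of the proof

*Proof of Theorem 0.1.* Rescale $u$ as in Lemma 3.2 and choose the data by Proposition 4.1. Corollary 2.4 gives the convergence of the theta series. Lemmas 4.2 and 4.3 show that $\theta\ne0$ and $u=u_\theta$ on $\Omega$. Proposition 5.1 below shows that the curve is hyperelliptic and that $\tau$ is its period matrix.

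If $u$ is real, note that complex conjugation permutes the free nodes and the spare nodes. All the constructions of Section 4.2 commute with it. So we may find the fixed point in the compact convex subset of $\mathcal K$ where conjugate nodes carry conjugate values of $c$. Then $\mathcal C$ is invariant under conjugation and $\theta$ is real. It is positive because it has no zeros and $\theta(0)=1+O(\eta)$. $\square$

*Proof of Corollary 0.2.* Truncate the data. The theta series of the resulting compact curves converge to $\theta$ in $C^\infty(\Omega)$, and the constants $u_0$ converge too. Since $\theta$ has no zeros, the corresponding solutions converge to $u$ in $C^\infty$ on each compact subset. $\square$

## 5. Geometry of the curves

For two disjoint closed disks in the sphere, their *conformal distance* is the logarithm of the ratio of radii of the complementary annulus. By [Z, §4.10], round holes glued by Möbius maps give a curve satisfying the strong Riemann–Roch theorem if $\sum e^{-2\ell}<\infty$, where $\ell$ runs over the conformal distances of all pairs of holes. Such curves are called quasi-algebraic there.

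**Proposition 5.1.** *Let $\mathcal C$ be the curve of smooth data in $\Pi_\eta$.*

1. *The function $P_2$ defines a proper holomorphic map $\mathcal C\to\mathbb C$ of degree $2$.*

2. *The holes satisfy $\sum e^{-2\ell}<\infty$. They can accumulate only at $\infty$.*

3. *The forms $\omega_j$, for $\mu_j\neq0$, are the unique square integrable holomorphic forms on $\mathcal C$ with $A$-periods $\delta_{ij}$. Formulas (2.1) hold, so $\tau$, $U$ and $W$ are the periods of $\omega_j$, $dP_1$ and $dP_3$.*

*Proof.* Consider a compact part of the complement of the holes, together with a small neighborhood of it. It meets only finitely many disks $\Delta_j^\pm$. For these indices, the bound in Lemma 2.2 for the last letter of a word is replaced by a constant. So the series converge locally uniformly there. Formulas (2.1) and the invariance of $P_2$ then pass to the limit from truncated data.

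For (1), apply the argument principle inside the contours used in Lemma 4.2. The contributions of paired holes cancel. Thus $P_2$ takes each value exactly twice, counted with multiplicity, and is therefore proper.

For (2), the holes with index $j$ have radii $O(\langle j\rangle^{-39})$. Two distinct holes with indices $i,j$ are at distance at least $r_i+r_j$. Hence $e^{-\ell}\le C\langle i\rangle^{-35}\langle j\rangle^{-35}$.

For (3), the squared norm of $\omega_j$ on a truncated curve is $\operatorname{Im}\tau_{jj}$. These numbers converge, so Fatou's lemma shows that $\omega_j$ is square integrable.

Suppose $\alpha$ is square integrable and holomorphic, with zero $A$-periods. On the complement of the holes, $\alpha=df$, and $f$ has constant jumps across the glued circles. These circles therefore contribute nothing to Stokes' formula, as in [Z, §5.8]. For every circle $|k|=R$ that misses the holes, we get

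$$\int_{|k|<R}|\alpha|^2\le C\Bigl(\oint_{|k|=R}|\alpha|\Bigr)^2.$$

The excluded radii have finite measure. By the Cauchy–Schwarz inequality, the right side is integrable against $dR/R$ at infinity. Its lower limit is therefore $0$, and $\alpha=0$. $\square$

## 6. Appendix: interpolation on the nodes

We use Hörmander's theorem [H, Theorem 4.4.2] in one variable. If $\Phi$ is subharmonic on $\mathbb C$ and $\int|f|^2e^{-\Phi}<\infty$, then $\bar\partial G=f$ has a solution with

$$\int|G|^2e^{-\Phi}\langle k\rangle^{-4}\le\int|f|^2e^{-\Phi}.$$

The solution of minimal norm depends linearly on $f$.

**Lemma 6.1.** *Let $w$ be real and locally Lipschitz, with $|\nabla w|\le A\langle k\rangle^3$. To each measurable $f$ with $|f|\le Se^{-w}$ one can assign, linearly, a function $V$ and numbers $T_j$, for free $j$, with the following properties.*

1. *Away from the free nodes, $V$ is continuous and $\bar\partial V=f$. Also $(k-\kappa_j)V\to T_j$ as $k\to\kappa_j$.*

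2. *With $C$ depending only on $A$,*
$$|T_j|\le CS\langle j\rangle^8e^{-w(\kappa_j)},\qquad |V|\le CS\langle k\rangle^8e^{-w}\ \text{ on }X.$$

3. *For fixed $S$, each $T_j$ is continuous under pointwise convergence of sequences of functions $f$.*

*If $w(\bar k)=w(k)$, the assignment can be chosen to commute with complex conjugation.*

*Proof.* Let $\sigma$ be the Weierstrass sigma function of $\mathbb Z[i]$. The function $|\sigma(s)|e^{-\pi|s|^2/2}$ is doubly periodic, so it is comparable to $\operatorname{dist}(s,\mathbb Z[i])$. Put

$$F(k)=\sigma(k^5-\tfrac14),\qquad Q(k)=\tfrac\pi2|k^5-\tfrac14|^2.$$

The zeros of $F$ are exactly the free nodes, and they are simple. We have $|F|\le Ce^Q$ everywhere, $|F|\ge e^Q/C$ on $X$, and $|F'(\kappa_j)|\ge e^{Q(\kappa_j)}/C$ for free $j$. The Laplacian of $Q$ is $50\pi|k|^8$.

Smooth $w$ by a partition of unity on the scale $\langle k\rangle^{-3}$. This changes $w$ by a bounded amount and makes its second derivatives $O(\langle k\rangle^6)$. Then cut it off to the constant $w(0)$ on a large disk whose radius depends only on $A$. We obtain a smooth $w_1$ such that $|w_1-w|\le C$ and $Q-w_1$ is subharmonic.

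Take $S=1$. Apply Hörmander's theorem to $Ff$, with

$$\Phi=2Q-2w_1+4\log\langle k\rangle.$$

The minimal solution of $\bar\partial G=Ff$ satisfies

$$\int|G|^2e^{-2Q+2w}\langle k\rangle^{-8}\le C.$$

It is continuous, because $Ff$ is locally bounded.

On the disk of radius $r=\langle k_0\rangle^{-4}$ about $k_0$, we have $w=w(k_0)+O(1)$ and $Q=\operatorname{Re}L+O(1)$. Here $L$ is the holomorphic function

$$L(k)=Q(k_0)+\pi(k^5-k_0^5)\overline{(k_0^5-\tfrac14)}.$$

The Cauchy–Pompeiu formula on this disk gives, for $v=Ge^{-L}$,

$$|v(k_0)|\le C\bigl(r^{-1}\|v\|_{L^2}+r\sup|\bar\partial v|\bigr).$$

It follows that $|G|\le C\langle k\rangle^8e^{Q-w}$ everywhere. Put

$$V=G/F,\qquad T_j=G(\kappa_j)/F'(\kappa_j).$$

This proves (1) and (2).

If a sequence of functions $f$ converges pointwise, then by dominated convergence the functions $G$ converge in the weighted $L^2$ norm. The Cauchy–Pompeiu formula then gives convergence of $G(\kappa_j)$, which proves (3).

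For the last assertion, average the assignment with its complex conjugate. $\square$

## References

[BBEIM] E. D. Belokolos, A. I. Bobenko, V. Z. Enol'skii, A. R. Its, V. B. Matveev, *Algebro-geometric approach to nonlinear integrable equations*, Springer, 1994.

[B] C. Bennewitz, *A proof of the local Borg–Marchenko theorem*, Comm. Math. Phys. 218 (2001).

[BDGL] I. Binder, D. Damanik, M. Goldstein, M. Lukic, *Almost periodicity in time of solutions of the KdV equation*, Duke Math. J. 167 (2018).

[CKV] A. Chapouto, R. Killip, M. Visan, *Bounded solutions of KdV: uniqueness and the loss of almost periodicity*, Duke Math. J. 173 (2024).

[D] A. V. Domrin, *Meromorphic extension of solutions of soliton equations*, Izv. Math. 74 (2010).

[E] L. Ehrenpreis, *Fourier analysis in several complex variables*, Wiley, 1970.

[EVY] B. Eichinger, T. VandenBoom, P. Yuditskii, *KdV hierarchy via Abelian coverings and operator identities*, Trans. Amer. Math. Soc. Ser. B 6 (2019).

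[FKT] J. Feldman, H. Knörrer, E. Trubowitz, *Riemann surfaces of infinite genus*, CRM Monograph Series 20, AMS, 2003.

[F] A. S. Fokas, *A unified transform method for solving linear and certain nonlinear PDEs*, Proc. Roy. Soc. London A 453 (1997).

[H] L. Hörmander, *An introduction to complex analysis in several variables*, 3rd ed., North-Holland, 1990.

[IK] T. Ichikawa, Y. Kodama, *KP solitons and the Schottky uniformization*, arXiv:2507.20296.

[IM] A. R. Its, V. B. Matveev, *Schrödinger operators with finite-gap spectrum and N-soliton solutions of the Korteweg–de Vries equation*, Theoret. and Math. Phys. 23 (1975).

[Ko] S. Kotani, *Construction of KdV flow I. Tau function via Weyl function*, arXiv:1803.03056.

[Kr] I. M. Krichever, *Methods of algebraic geometry in the theory of non-linear equations*, Russian Math. Surveys 32 (1977), no. 6.

[L] A. F. Leont'ev, *Series of exponentials* (Russian), Nauka, 1976.

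[MT] H. P. McKean, E. Trubowitz, *Hill's operator and hyperelliptic function theory in the presence of infinitely many branch points*, Comm. Pure Appl. Math. 29 (1976).

[MSS] W. Müller, M. Schmidt, R. Schrader, *Hyperelliptic Riemann surfaces of infinite genus and solutions of the KdV equation*, Duke Math. J. 91 (1998).

[SW] G. Segal, G. Wilson, *Loop groups and equations of KdV type*, Publ. Math. IHÉS 61 (1985).

[T] B. A. Taylor, *Discrete sufficient sets for some spaces of entire functions*, Trans. Amer. Math. Soc. 163 (1972).

[W] J. Wolff, *Sur les séries $\sum A_k/(z-\alpha_k)$*, C. R. Acad. Sci. Paris 173 (1921).

[Z] I. Zakharevich, *Curves of infinite genus I. Riemann–Roch theorem for small degree*, arXiv:math/0202057.
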